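# On the optimality of kernel density estimators in RKHS distance: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sriperumbudur (2016) proved an exponential inequality showing that a kernel density estimator on $\mathbb R^d$ stays within $o(n^{-1/2})$ of the empirical measure, uniformly over a union of unit balls of reproducing kernel Hilbert spaces. We give a short, self-contained proof. The smoothing is removed before any probability is used: a deterministic inequality bounds its effect by errors of the *unsmoothed* empirical measure. These errors are then controlled with Gaussian multipliers, so that the moment generating function of a $\chi^2$ variable replaces hypercontractivity. The resulting inequality has a smaller leading constant and holds for all bandwidths simultaneously, and the rate of convergence needs fewer hypotheses. One almost sure assertion of the original theorem, if read literally, contradicts the law of the iterated logarithm; we prove its sharp form.

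## 1. Introduction

Consider an i.i.d. sample $X_1,\dots,X_n$ from a probability measure $\mathbb P$ on $\mathbb R^d$ with density $p$, and let $\mathbb P_n$ be its empirical measure. The kernel density estimator $K_h*\mathbb P_n$ estimates $p$ in $L^1$, which $\mathbb P_n$ cannot do. One would like it also to match $\mathbb P_n$ in estimating the integrals $\int f\,d\mathbb P$, uniformly over a class of functions $f$. This is the plug-in property of Bickel and Ritov [2], and smoothed empirical processes have been studied for various classes by Yukich [19], van der Vaart [16] and Giné and Nickl [6].

Sriperumbudur [12] took the class
$$\mathcal F_H:=\bigcup_{k\in\mathcal K}\{f\in\mathcal H_k:\|f\|_{\mathcal H_k}\le1\},$$
where $\mathcal K$ is a family of translation invariant kernels and $\mathcal H_k$ is the reproducing kernel Hilbert space (RKHS) of $k$. For suitable $\mathcal K$, the associated distance $\|\cdot\|_{\mathcal F_H}$ metrizes weak convergence. The main result of that paper ([12], Theorem 4.1) is an exponential inequality for $\|K_h*\mathbb P_n-\mathbb P_n\|_{\mathcal F_H}$ and $\|K_h*\mathbb P_n-\mathbb P\|_{\mathcal F_H}$, in terms of the entropy of $\mathcal K$ and of families $\mathcal K_\alpha$ of its derivatives. When these families are not too large, it gives the rate $n^{-1/2}$ in every dimension.

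The purpose of this paper is to prove that theorem more simply. The original argument analyses the empirical process indexed by $\{f*K_h-f:f\in\mathcal F_H\}$. We show that this is unnecessary, because every probability measure $\mathbb Q$ satisfies
$$\|K_h*\mathbb Q-\mathbb Q\|_{\mathcal F_H}\le h^q\sum_{|\alpha|=q}\Theta(\alpha)\|\mathbb Q-\mathbb P\|_{\mathcal K_\alpha}+Ah^r,\tag{1.1}$$
in the notation of Theorem 4.1. The inequality comes from the Taylor remainder of $e^{iu}$. With $\mathbb Q=\mathbb P_n$, it leaves a single probabilistic task, which is to bound $\mathbb P_n-\mathbb P$ over a bounded family of kernels. We do this from scratch in Theorem 3.2.

The ingredients have precedents. The Fourier formula for the RKHS distance is in Sriperumbudur *et al.* ([14], Corollary 4). Remark 4.2 of [12] mentions, without details, that it could give another proof. The separation of a centred term from a bias term follows [6, 12]. The use of symmetrization, bounded differences and a quadratic process for families of kernels is due to Ying and Campbell [18] and Sriperumbudur *et al.* [13]. Gaussian multipliers are a standard alternative to random signs (see Bartlett and Mendelson [1]). Our contribution is the reduction (1.1) and the elementary route through the remaining estimate.

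Among later works, Tolstikhin, Sriperumbudur and Muandet [15] show that $n^{-1/2}$ is the minimax rate for a single kernel. Cárcamo, Cuevas and Rodríguez [3] prove a Donsker theorem for families dominated by one kernel, and Ni and Huo [10] obtain uniform bounds for kernel statistics under Lipschitz conditions. These results do not cover the theorem considered here, of which we know no other proof.

Section 2 fixes notation, and Section 3 presents the two properties of the distance that we need. The theorem is stated and proved in Section 4 and discussed in Section 5. Deferred proofs are in Section 6.

## 2. Definitions and notation

We use the usual multi-index notation $|\alpha|$, $\alpha!$, $t^\alpha$, $\partial^\alpha$, and put $\partial^{\alpha,\alpha}k:=\partial_x^\alpha\partial_y^\alpha k(x,y)$. The space $W_1^s(\mathbb R^d)$ consists of the functions whose weak derivatives of order at most $s$ are integrable. The Fourier transform of a finite signed measure $\mu$ is $\widehat\mu(\xi):=\int e^{i\langle\xi,x\rangle}d\mu(x)$, and integrable functions are identified with measures.

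A *smoothing kernel of order $r$* is an even function $K\in L^1(\mathbb R^d)$ such that $\int K=1$, $\int t^\alpha K(t)\,dt=0$ for $0<|\alpha|<r$, and
$$\Theta(\alpha):=\frac1{\alpha!}\int|t^\alpha K(t)|\,dt<\infty\qquad\text{for }|\alpha|\le r.$$
We write $K_h:=h^{-d}K(\cdot/h)$.

A *reproducing kernel* means here a bounded, continuous, symmetric, positive definite function $k:\mathbb R^d\times\mathbb R^d\to\mathbb R$. A family $\mathcal L$ of these is *bounded by $v>0$* if $k(x,x)\le v$ for all $k\in\mathcal L$ and all $x$, in which case $|k|\le v$. We set
$$\|\mu\|_k:=\sup_{\|f\|_{\mathcal H_k}\le1}\Big|\int f\,d\mu\Big|,\qquad\|\mu\|_{\mathcal L}:=\sup_{k\in\mathcal L}\|\mu\|_k,$$
so that $\|\cdot\|_{\mathcal F_H}=\|\cdot\|_{\mathcal K}$. The sample defines the pseudometric
$$\rho(k,k'):=\frac1n\Big(\sum_{i\ne j}\big(k(X_i,X_j)-k'(X_i,X_j)\big)^2\Big)^{1/2}.$$
Let $\mathcal N(\mathcal L,\rho,\epsilon)$ be the least number of open $\epsilon$-balls centred in $\mathcal L$ that cover $\mathcal L$. The random entropy functional of [12] is
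$$\mathcal T(\mathcal L,v):=\inf_{0<\delta\le2v}\Big\{\delta+\frac{4e}n\int_\delta^{2v}\log\big(2\mathcal N(\mathcal L,\rho,\epsilon)\big)\,d\epsilon\Big\}.$$

We say that $\mathcal L$ has *entropy exponent* $\omega>0$ if, almost surely, $\log\mathcal N(\mathcal L,\rho,\epsilon)\le C(2v/\epsilon)^\omega$ for $0<\epsilon<2v$, with a constant $C$ independent of $n$. Every larger number is then also an entropy exponent. Taking $\delta=2vn^{-1/\omega}$ and integrating gives
$$\sqrt{\mathcal T(\mathcal L,v)}=O(a_n(\omega)),\qquad a_n(\omega):=\begin{cases}n^{-1/2},&\omega<1,\\ \sqrt{(\log n)/n},&\omega=1,\\ n^{-1/(2\omega)},&\omega>1,\end{cases}\tag{2.1}$$
with a nonrandom implied constant.

We use McDiarmid's inequality [8]: if changing any one argument of $F=F(X_1,\dots,X_n)$ changes its value by at most $b$, then for $\lambda,\tau>0$,
$$\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2nb^2/8},\qquad\Pr\big(F-\mathbb EF>b\sqrt{n\tau/2}\big)\le e^{-\tau}.\tag{2.2}$$
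All suprema whose expectations we take are suprema of continuous functions, hence measurable. A bound involving $\mathcal T$ is asserted on an event of at least the stated probability.

## 3. Reproducing kernel Hilbert spaces and $\|\cdot\|_{\mathcal L}$

### 3.1. Preliminaries

The only property of $\mathcal H_k$ that we need is its defining one: $k(\cdot,x)\in\mathcal H_k$ and $f(x)=\langle f,k(\cdot,x)\rangle_{\mathcal H_k}$ for all $f\in\mathcal H_k$.

If a reproducing kernel has the form $k(x,y)=\psi(x-y)$, Bochner's theorem (Wendland [17], Theorem 6.6) gives a finite nonnegative measure $\Lambda$, its *spectral measure*, with $\psi=\widehat\Lambda$. We also recall that if a characteristic function on $\mathbb R$ has a derivative of even order $2q$ at zero, then its measure has a finite moment of order $2q$ (Chung [4], Theorem 6.4.1).

### 3.2. Properties of $\|\cdot\|_{\mathcal L}$

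*Spectral representation.* The following standard identities show that multiplying $\widehat\mu$ by $\xi^\alpha$ amounts to changing the reproducing kernel.

**Proposition 3.1.** *For a reproducing kernel $k$ and a finite signed measure $\mu$,*
$$\|\mu\|_k^2=\iint k(x,y)\,d\mu(x)\,d\mu(y).\tag{3.1}$$
*Suppose also that $k$ is translation invariant with spectral measure $\Lambda$, and that $\partial^{\alpha,\alpha}k$ exists for all $|\alpha|\le q$. Then, for these $\alpha$, $\partial^{\alpha,\alpha}k$ is a reproducing kernel and*
$$\|\mu\|_{\partial^{\alpha,\alpha}k}=\|\xi^\alpha\widehat\mu\|_{L^2(\Lambda)}.\tag{3.2}$$

*Proof.* The functional $f\mapsto\int f\,d\mu$ is bounded on $\mathcal H_k$. Its Riesz representative is $u(y)=\int k(x,y)\,d\mu(x)$, and its squared norm is $\langle u,u\rangle_{\mathcal H_k}=\int u\,d\mu$. This is (3.1).

The moment criterion, applied to each coordinate, shows that $\Lambda$ has finite moments up to order $2q$. We may therefore differentiate under the integral to get
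$$\partial^{\alpha,\alpha}k(x,y)=\int\xi^{2\alpha}e^{i\langle\xi,x-y\rangle}d\Lambda(\xi).$$
This is a reproducing kernel, and inserting it in (3.1) gives (3.2) by Fubini's theorem. ∎

*The error of the empirical measure.* The next result, proved in Section 6.1, is Theorem 3.3 of [12] in our setting, with smaller constants.

**Theorem 3.2.** *Let $\mathcal L$ be a family of reproducing kernels bounded by $v$, and put $c(\tau):=3+\sqrt{18\tau}$. For every $\mathbb P$ and $\tau>0$, with probability at least $1-e^{-\tau}$,*
$$\|\mathbb P_n-\mathbb P\|_{\mathcal L}\le4\sqrt{\mathcal T(\mathcal L,v)}+c(\tau)\sqrt{v/n}.$$

## 4. Main result

**Theorem 4.1.** *Let $m,r,s$ be positive integers with $r\le m+s$, and put $q:=\min(m,r)$. Let $\mathbb P$ have a density $p\in W_1^s(\mathbb R^d)$, and let $K$ have order $r$. Let $\mathcal K$ be a family of reproducing kernels such that:*

*(i) each $k\in\mathcal K$ is translation invariant;*

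*(ii) $\partial^{\alpha,\alpha}k$ exists and is continuous for $k\in\mathcal K$ and $|\alpha|\le m$;*

*(iii) $\mathcal K$ is bounded by $\nu$;*

*(iv) for $|\alpha|=q$, the family $\mathcal K_\alpha:=\{\partial^{\alpha,\alpha}k:k\in\mathcal K\}$ is bounded by $\nu_\alpha$.*

*Define*
$$L:=\sum_{|\alpha|=q}\Theta(\alpha)\sqrt{\nu_\alpha},\qquad A:=\sum_{|\alpha|=q}\ \sum_{|\beta|=r-q}\Theta(\alpha+\beta)\sqrt{\nu_\alpha}\,\|\partial^\beta p\|_{L^1}.$$

**(a)** *For every $\tau>0$, with probability at least $1-2e^{-\tau}$, the following hold for all $h>0$:*
$$\|K_h*\mathbb P_n-\mathbb P_n\|_{\mathcal F_H}\le\Delta_h:=4h^q\sum_{|\alpha|=q}\Theta(\alpha)\sqrt{\mathcal T(\mathcal K_\alpha,\nu_\alpha)}+\frac{c(\tau+q\log d)Lh^q}{\sqrt n}+Ah^r,\tag{4.1}$$
$$\|K_h*\mathbb P_n-\mathbb P\|_{\mathcal F_H}\le\Delta_h+4\sqrt{\mathcal T(\mathcal K,\nu)}+c(\tau)\sqrt{\nu/n}.\tag{4.2}$$

**(b)** *Suppose each $\mathcal K_\alpha$, $|\alpha|=q$, has entropy exponent $\omega_\alpha$, and let $\omega_\star:=\max_\alpha\omega_\alpha$. If $h=h_n$ satisfies $\sqrt n\,a_n(\omega_\star)h^q\to0$ and $\sqrt n\,h^r\to0$, then*
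$$\|K_h*\mathbb P_n-\mathbb P_n\|_{\mathcal F_H}=o(n^{-1/2})\quad\text{almost surely}.$$

**(c)** *Suppose $\mathcal K$ has entropy exponent $\omega_{\mathcal K}$ and $\sqrt n\,h^r\to0$. There is a constant $C$ such that, for all $n\ge2$ and $\tau>0$,*
$$\Pr\Big(\|K_h*\mathbb P_n-\mathbb P\|_{\mathcal F_H}>Ca_n(\omega_{\mathcal K})+C\sqrt{\tau/n}\Big)\le e^{-\tau}.\tag{4.3}$$
*In particular, the error is $O(a_n(\omega_{\mathcal K}))$ in probability. If $\omega_{\mathcal K}\ge1$, this rate holds almost surely.*

**Remark 4.1.** (i) Part (a) gives both inequalities of [12], Theorem 4.1, with $4$ in place of $4\sqrt2$. The constants left unspecified there become $A_1=B_1=c(\tau+q\log d)L$, $A_2=A$ and $B_2=c(\tau)\sqrt\nu$. Parts (b) and (c) are its two asymptotic conclusions. In (c), the entropy conditions on $\mathcal K_\alpha$ and the first bandwidth condition of (b), both assumed in [12], are not needed. The $L^1$ optimal bandwidth $h\asymp n^{-1/(2s+d)}$ is thus allowed in (c) whenever $r>s+d/2$.

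(ii) For $\omega_{\mathcal K}<1$, the rate in (c) is written in [12] as $O_{\mathrm{a.s.}}(n^{-1/2})$. What the argument there establishes is a tail bound such as (4.3). The literal almost sure statement is false, even for one Gaussian kernel. The correct statement is
$$\|K_h*\mathbb P_n-\mathbb P\|_{\mathcal F_H}=O\big(\sqrt{(\log\log n)/n}\big)\quad\text{almost surely},\tag{4.4}$$
and this order is attained. Both claims are proved in Section 6.2.

(iii) In [12], $\mathbb P$ lives on an open set $\mathcal X\subset\mathbb R^d$. Since $K_h*\mathbb P_n$ can put mass outside $\mathcal X$, the proof there uses kernels defined on $\mathbb R^d$ and derivatives of $p$ in $L^1(\mathbb R^d)$. We have made this reading explicit, with $p$ extended by zero. Smoothness of $p$ only inside $\mathcal X$ would not suffice; see Section 6.2.

*Proof of Theorem 4.1.* We first prove (1.1). For real $u$ and $1\le j\le r$,
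$$\Big|e^{iu}-\sum_{l<j}\frac{(iu)^l}{l!}\Big|\le\frac{|u|^j}{j!}.$$
Put $u=h\langle\xi,t\rangle$ and integrate against $K(t)\,dt$. The moments of $K$ of orders $1,\dots,j-1$ vanish, so the multinomial theorem gives
$$|\widehat K(h\xi)-1|\le h^j\sum_{|\alpha|=j}\Theta(\alpha)|\xi^\alpha|.\tag{4.5}$$

Let $\mathbb Q$ be a probability measure. The Fourier transform of $K_h*\mathbb Q-\mathbb Q$ is $(\widehat K(h\xi)-1)\widehat{\mathbb Q}$. Write $\widehat{\mathbb Q}=(\widehat{\mathbb Q}-\widehat{\mathbb P})+\widehat{\mathbb P}$, and use (4.5) with $j=q$ on the first term and with $j=r$ on the second. Every multi-index of order $r$ is a sum $\alpha+\beta$ with $|\alpha|=q$ and $|\beta|=r-q\le s$, and $|\xi^\beta\widehat{\mathbb P}|=|\widehat{\partial^\beta p}|\le\|\partial^\beta p\|_{L^1}$. Hence
$$\big|(\widehat K(h\xi)-1)\widehat{\mathbb Q}\big|\le h^q\sum_{|\alpha|=q}\Theta(\alpha)\big|\xi^\alpha(\widehat{\mathbb Q}-\widehat{\mathbb P})\big|+h^r\sum_{|\alpha|=q}\ \sum_{|\beta|=r-q}\Theta(\alpha+\beta)\|\partial^\beta p\|_{L^1}|\xi^\alpha|.$$
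Take norms in $L^2(\Lambda)$, where $\Lambda$ is the spectral measure of $k\in\mathcal K$. Use (3.2) and $\|\xi^\alpha\|_{L^2(\Lambda)}^2=\partial^{\alpha,\alpha}k(0,0)\le\nu_\alpha$. The supremum over $k$ gives (1.1).

(a) Apply Theorem 3.2 to $\mathcal K$ at level $\tau$, and to each of the at most $d^q$ families $\mathcal K_\alpha$ at level $\tau+q\log d$. These bounds hold together with probability at least $1-2e^{-\tau}$. On that event, (1.1) with $\mathbb Q=\mathbb P_n$ gives (4.1), and the triangle inequality gives (4.2).

(b) Take $\tau=2\log n$ in (4.1). By (2.1) and the Borel–Cantelli lemma, almost surely
$$\sqrt n\,\|K_h*\mathbb P_n-\mathbb P_n\|_{\mathcal F_H}=O\big(\sqrt n\,a_n(\omega_\star)h^q+h^q\sqrt{\log n}+\sqrt n\,h^r\big).$$
The first and last terms tend to zero by assumption. So does the middle one, because $h=o(n^{-1/(2r)})$.

(c) Write $K_h*\mathbb P_n-\mathbb P=K_h*(\mathbb P_n-\mathbb P)+(K_h*\mathbb P-\mathbb P)$. For the first term, use (3.2) with $\alpha=0$ and $|\widehat K|\le\|K\|_{L^1}$. For the second, use (1.1) with $\mathbb Q=\mathbb P$. This gives
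$$\|K_h*\mathbb P_n-\mathbb P\|_{\mathcal F_H}\le\|K\|_{L^1}\|\mathbb P_n-\mathbb P\|_{\mathcal K}+Ah^r.\tag{4.6}$$
Now (4.3) follows from Theorem 3.2 and (2.1). If $\omega_{\mathcal K}\ge1$, then $\sqrt{(\log n)/n}=O(a_n(\omega_{\mathcal K}))$, so the choice $\tau=2\log n$ and the Borel–Cantelli lemma give the almost sure rate. ∎

## 5. Discussion

The proof in [12] runs its probabilistic argument twice, once for $\mathcal F_H$ and once for $\{f*K_h-f:f\in\mathcal F_H\}$. Each run uses a symmetrization and two applications of McDiarmid's inequality. The second also needs derivative bounds and a derivative reproducing formula in $\mathcal H_k$, an envelope estimate, and a Taylor expansion inside a Rademacher average. The bias is treated separately, through a multivariate extension of a lemma of [6] on derivatives of convolutions. Inequality (1.1) replaces the whole second run and the bias argument.

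In the remaining estimate, [12] relies on hypercontractivity of Rademacher chaos. With Gaussian multipliers the quadratic forms can be diagonalized, and their exponential moments are explicit. We retain chaining, in the form of the recursion (6.2) below, since the statement itself contains an entropy integral.

The reduction also shows that (4.1) needs no probability when $r\le m$. In that case $q=r$ and $A=L$. Using (4.5) with $j=r$ and $|\widehat{\mathbb Q}|\le1$ gives
$$\|K_h*\mathbb Q-\mathbb Q\|_{\mathcal F_H}\le Lh^r\qquad\text{for every probability measure }\mathbb Q.$$
The conclusion of Theorem 4.1(b) then holds for every sample sequence as soon as $\sqrt n\,h^r\to0$, without a density or an entropy condition. This applies, for example, to the Gaussian kernels $e^{-\sigma\|x-y\|_2^2}$, $0<\sigma\le a$.

## 6. Proofs

### 6.1. Proof of Theorem 3.2

Let $g=(g_1,\dots,g_n)$ be a standard Gaussian vector independent of the sample, and let $\|\cdot\|_F$ be the Frobenius norm. For a set $S$ of $n\times n$ matrices, put $W(S):=\mathbb E_g\sup_{M\in S}g^\top Mg$. The following lemma combines the usual computation for weighted $\chi^2$ sums (see Laurent and Massart [7]) with Dudley's chaining [5], stopped at a positive scale as in [9, 11, 12].

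**Lemma 6.1.** *Let $\mathcal M$ be a nonempty set of symmetric $n\times n$ matrices with trace zero and Frobenius norm at most $v$. Write $N(\epsilon):=\mathcal N(\mathcal M,\|\cdot\|_F,\epsilon)$. For $0<\delta\le2v$,*
$$W(\mathcal M)\le2n\delta+16\int_\delta^{2v}\log(2N(\epsilon))\,d\epsilon.$$

*Proof.* Let $M$ be symmetric with trace zero, $\|M\|_F\le u$, and eigenvalues $\lambda_i$. By rotation invariance of $g$ and the bound $-\log(1-x)\le x+x^2$ for $|x|\le1/2$,
$$\mathbb E_ge^{g^\top Mg/(4u)}=\prod_i\Big(1-\frac{\lambda_i}{2u}\Big)^{-1/2}\le\exp\sum_i\Big(\frac{\lambda_i}{4u}+\frac{\lambda_i^2}{8u^2}\Big)\le e^{1/8}<2.$$
For a finite set $S$ of such matrices, Jensen's inequality gives $e^{W(S)/(4u)}\le2|S|$, that is,
$$W(S)\le4u\log(2|S|).\tag{6.1}$$

For $u<v$, let $S_u\subset\mathcal M$ be a $u$-net with $N(u)$ elements. For $u\ge v$, let $S_u:=\{0\}$. In both cases, every element of $\mathcal M$ is within distance $u$ of $S_u$. For $u<v$, subtract from each element of $S_u$ a nearest element of $S_{2u}$. This gives at most $N(u)$ differences, each with trace zero and norm at most $2u$. By (6.1) and monotonicity of $N$,
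$$W(S_u)-W(S_{2u})\le8u\log(2N(u))\le16\int_{u/2}^u\log(2N(\epsilon))\,d\epsilon.\tag{6.2}$$
Sum (6.2) over those $u\in\{2\delta,4\delta,\dots\}$ that are less than $v$. Since $W(\{0\})=0$, we obtain $W(S_{2\delta})\le16\int_\delta^{2v}\log(2N(\epsilon))\,d\epsilon$. Finally, $W(\mathcal M)\le W(S_{2\delta})+2\delta\,\mathbb E\|g\|_2^2=W(S_{2\delta})+2n\delta$. ∎

*Proof of Theorem 3.2.* Write $\|\cdot\|$ for $\|\cdot\|_{\mathcal L}$, and define
$$Z:=\|\mathbb P_n-\mathbb P\|,\qquad R:=\frac{\sqrt{2\pi}}n\,\mathbb E_g\Big\|\sum_ig_i\delta_{X_i}\Big\|.$$
Let $(X_i')$ be an independent copy of the sample. Since $\mathbb E|g_i|=\sqrt{2/\pi}$, Jensen's inequality and the symmetry of $\delta_{X_i}-\delta_{X_i'}$ give
$$n\sqrt{2/\pi}\;\mathbb EZ\le\mathbb E\Big\|\sum_i|g_i|(\delta_{X_i}-\delta_{X_i'})\Big\|=\mathbb E\Big\|\sum_ig_i(\delta_{X_i}-\delta_{X_i'})\Big\|\le2\,\mathbb E\Big\|\sum_ig_i\delta_{X_i}\Big\|.$$
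Thus $\mathbb E(Z-R)\le0$. As $\|\delta_x\|\le\sqrt v$, changing one observation changes $Z$ by at most $2\sqrt v/n$ and $R$ by at most $4\sqrt v/n$. By (2.2) applied to $Z-R$, with probability at least $1-e^{-\tau}$,
$$Z\le R+\sqrt{18v\tau/n}.\tag{6.3}$$

To bound $R$, fix the sample. Let $M_k$ be the matrix with zero diagonal and off-diagonal entries $k(X_i,X_j)/n$. Then $\|M_k\|_F\le v$ and $\|M_k-M_{k'}\|_F=\rho(k,k')$. By Jensen's inequality, (3.1) and Lemma 6.1,
$$\frac{R^2}{2\pi}\le\frac1{n^2}\,\mathbb E_g\sup_{k\in\mathcal L}\sum_{i,j}g_ig_jk(X_i,X_j)\le\frac vn+\frac{W(\{M_k:k\in\mathcal L\})}n\le\frac vn+2\mathcal T(\mathcal L,v),$$
where the last step uses $16\le8e$. Therefore $R\le3\sqrt{v/n}+4\sqrt{\mathcal T(\mathcal L,v)}$, and (6.3) completes the proof. ∎

### 6.2. Proof of the claims in Remark 4.1

The proof of Theorem 4.1 does not use this subsection.

*The bound (4.4).* Put $Y_n:=n\|\mathbb P_n-\mathbb P\|_{\mathcal K}$. This is a seminorm of a sum of independent centred terms, so it is a submartingale by Jensen's inequality. When $\omega_{\mathcal K}<1$, integrating the tail in Theorem 3.2 gives $\mathbb EY_n=O(\sqrt n)$. Apply Doob's maximal inequality to $e^{\lambda Y_n}$, use (2.2) with $b=2\sqrt\nu$, and optimize over $\lambda$. The result is
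$$\Pr\Big(\max_{l\le n}Y_l>\mathbb EY_n+\sqrt{2n\nu\tau}\Big)\le e^{-\tau}.$$
With $n=2^j$ and $\tau=2\log j$, the Borel–Cantelli lemma gives $Y_n=O(\sqrt{n\log\log n})$ almost surely. Now (4.4) follows from (4.6).

*Its sharpness.* Let $\mathcal K$ consist of the single kernel $k(x,y)=e^{-\|x-y\|_2^2}$, and let $\sqrt n\,h^r\to0$. All hypotheses of Theorem 4.1 hold, with entropy exponents $1/2$. The function $f=k(\cdot,0)$ belongs to $\mathcal F_H$, and $f(X_1)$ has positive variance because $\mathbb P$ has a density. The law of the iterated logarithm for the bounded variables $f(X_i)$ gives
$$\limsup_{n\to\infty}\sqrt{n/\log\log n}\;\|\mathbb P_n-\mathbb P\|_{\mathcal F_H}>0\quad\text{almost surely}.$$
By Theorem 4.1(b), the same holds with $K_h*\mathbb P_n$ in place of $\mathbb P_n$.

*The domain.* Let $\mathbb P$ be uniform on $\mathcal X=(0,1)$, so that $p$ is smooth inside $\mathcal X$. Take the single kernel with spectral density $(1+\xi^2)^{-2}$, and let $m=1$, $s=3$, $r=4$. If (4.1) held with any finite constants, letting $n\to\infty$ for each fixed $h$ would give $\|K_h*\mathbb P-\mathbb P\|_{\mathcal F_H}=O(h^4)$. However, by the Riemann–Lebesgue lemma there is $b>0$ with $|\widehat K(u)|\le1/2$ for $u\ge b$. So (3.2) yields, as $h\to0$,
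$$\|K_h*\mathbb P-\mathbb P\|_{\mathcal F_H}^2\ge\int_{b/h}^\infty\frac{\sin^2(\xi/2)}{\xi^2(1+\xi^2)^2}\,d\xi\asymp h^5,$$
which is a contradiction. ∎

## References

[1] Bartlett, P.L. and Mendelson, S. (2002). Rademacher and Gaussian complexities: Risk bounds and structural results. *J. Mach. Learn. Res.* **3** 463–482.

[2] Bickel, P.J. and Ritov, Y. (2003). Nonparametric estimators which can be "plugged-in". *Ann. Statist.* **31** 1033–1053.

[3] Cárcamo, J., Cuevas, A. and Rodríguez, L.-A. (2022). A uniform kernel trick for high and infinite-dimensional two-sample problems. arXiv:2210.02171.

[4] Chung, K.L. (2001). *A Course in Probability Theory*, 3rd ed. San Diego: Academic Press.

[5] Dudley, R.M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. *J. Funct. Anal.* **1** 290–330.

[6] Giné, E. and Nickl, R. (2008). Uniform central limit theorems for kernel density estimators. *Probab. Theory Related Fields* **141** 333–387.

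[7] Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* **28** 1302–1338.

[8] McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics, 1989* 148–188. Cambridge: Cambridge Univ. Press.

[9] Mendelson, S. (2002). Rademacher averages and phase transitions in Glivenko–Cantelli classes. *IEEE Trans. Inform. Theory* **48** 251–263.

[10] Ni, Y. and Huo, X. (2024). A uniform concentration inequality for kernel-based two-sample statistics. arXiv:2405.14051.

[11] Srebro, N., Sridharan, K. and Tewari, A. (2010). Smoothness, low noise and fast rates. In *Advances in Neural Information Processing Systems 23* 2199–2207.

[12] Sriperumbudur, B. (2016). On the optimal estimation of probability measures in weak and strong topologies. *Bernoulli* **22** 1839–1893. arXiv:1310.8240.

[13] Sriperumbudur, B.K., Fukumizu, K., Gretton, A., Lanckriet, G.R.G. and Schölkopf, B. (2009). Kernel choice and classifiability for RKHS embeddings of probability distributions. In *Advances in Neural Information Processing Systems 22* 1750–1758.

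[14] Sriperumbudur, B.K., Gretton, A., Fukumizu, K., Schölkopf, B. and Lanckriet, G.R.G. (2010). Hilbert space embeddings and metrics on probability measures. *J. Mach. Learn. Res.* **11** 1517–1561.

[15] Tolstikhin, I., Sriperumbudur, B.K. and Muandet, K. (2017). Minimax estimation of kernel mean embeddings. *J. Mach. Learn. Res.* **18** 1–47.

[16] van der Vaart, A. (1994). Weak convergence of smoothed empirical processes. *Scand. J. Stat.* **21** 501–504.

[17] Wendland, H. (2005). *Scattered Data Approximation*. Cambridge: Cambridge Univ. Press.

[18] Ying, Y. and Campbell, C. (2010). Rademacher chaos complexities for learning the kernel problem. *Neural Comput.* **22** 2858–2886.

[19] Yukich, J.E. (1992). Weak convergence of smoothed empirical processes. *Scand. J. Stat.* **19** 271–279.
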